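# The American put near maturity under stochastic volatility: degenerate variance and the effect of the skew

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the behavior near maturity of the exercise boundary of the American put under stochastic volatility. For the Heston model we obtain the leading term for every dividend rate, uniformly down to zero variance and without the Feller condition. The Black–Scholes laws break down as the variance vanishes. They are replaced by a self-similar profile or, when the interest and dividend rates agree, by an explicit law involving the critical moment of the asset. At positive variance, when the dividend rate does not exceed the interest rate, we identify the first correction to the Black–Scholes boundary. It is given by the implied volatility skew, both in general diffusion models, where the remainder is linear in the time to maturity, and in rough volatility models.

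## 1. Introduction

The rate at which the exercise boundary of an American put approaches its terminal value has been studied since the work of Barles, Burdeau, Romano and Samsoen [BBRS]. It is well understood in the Black–Scholes model, and there are extensions to local volatility and Lévy models. To our knowledge, no rate has been proved when the volatility is driven by a second source of noise. For the Heston model, whose generator degenerates at zero variance, the most recent result is that the boundary converges to the strike [JKO].

In this article, we solve this problem. We normalize the strike to be one and fix an interest rate $r>0$ and a dividend rate $q\ge0$. We set
$$\delta=r-q,\qquad s_0=\min\{1,r/q\},\qquad \ell=\log(1/\tau),$$
where $\tau$ is the time to maturity. Let the asset price $S$ start at $S_0=s_0e^{-x}$. The gain from exercising at a stopping time $\vartheta\le\tau$, measured against $1-S_0$, is
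$$J(\vartheta)=\mathbb E\big[e^{-r\vartheta}(1-S_\vartheta)^+\big]-(1-S_0).\tag{1.1}$$
We call $\sup_\vartheta J(\vartheta)\ge0$ the *exercise premium*. It vanishes exactly when immediate exercise is optimal at a nonnegative intrinsic value. When $S/S_0$ does not depend on $S_0$, the premium is nonincreasing in $x$. We then call the least $x$ at which it vanishes the *exercise boundary*. The corresponding critical price is $s_0e^{-x}$.

Let $\bar x(\tau,y)$ be the boundary in the Black–Scholes model with variance $y>0$. As $\tau\downarrow0$, one has [BBRS, LV]
$$\bar x\sim\sqrt{y\tau\ell}\quad(q<r),\qquad \bar x\sim\sqrt{2y\tau\ell}\quad(q=r),\qquad \bar x\sim c_*\sqrt{y\tau}\quad(q>r).\tag{1.2}$$
Here $c_*=0.6388\ldots$ is characterized as follows [Mi, LV]. For a Brownian motion $W$,
$$U_\infty(z):=\sup_{\vartheta\le1}\mathbb E\int_0^\vartheta(W_t-z)\,dt>0\quad\Longleftrightarrow\quad z<c_*.\tag{1.3}$$

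### 1.1. Applications

A common approximation of the exercise rule under stochastic volatility is the Black–Scholes rule at the current variance. Theorem 1.2 identifies the variances for which this is correct to leading order, and gives the correct rule for the others. Theorems 1.5 and 1.8 show that the next term is obtained by substituting the implied volatility for the spot volatility. The case $q=r$ is that of options on futures.

### 1.2. Summary of main results

#### 1.2.1. The Heston model

Write $S_t=S_0e^{X_t}$, where
$$dX=(\delta-\tfrac12Y)\,dt+\sqrt Y\,dW,\qquad dY=(a-\kappa Y)\,dt+\sigma\sqrt Y\,dB,\qquad (X_0,Y_0)=(0,y),\tag{1.4}$$
and the Brownian motions $W,B$ have correlation $\rho$.

**Hypothesis 1.1** (Heston coefficients). We have $a,\kappa,\sigma>0$, $|\rho|<1$ and $y\ge0$.

Let $x(\tau,y)$ denote the exercise boundary. Two of our limit laws involve the scale-invariant process
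$$d\xi=\delta\,dt+\sqrt{\eta_t}\,dW,\qquad d\eta_t=a\,dt+\sigma\sqrt{\eta_t}\,dB,\qquad(\xi_0,\eta_0)=(0,\eta).\tag{1.5}$$
For $q\ne r$, define
$$U(t,z,\eta)=\begin{cases}\sup_{\vartheta\le t}\mathbb E\big[(\xi_\vartheta-z)^+-\delta\vartheta\big],&q<r,\\[2pt] \sup_{\vartheta\le t}\mathbb E\int_0^\vartheta(\xi_s-z)\,ds,&q>r,\end{cases}\qquad \Phi(\eta)=\inf\{z:U(1,z,\eta)=0\}.\tag{1.6}$$
For $q=r$, put $\bar\rho=\sqrt{1-\rho^2}$ and
$$u_\pm=\pm\frac{2\arccos(\pm\rho)}{\sigma\bar\rho},\qquad\Lambda(u)=\frac{u}{\sigma(\bar\rho\cot(\sigma\bar\rho u/2)-\rho)},\qquad\Psi(\eta)=\inf_{0<u<u_+}\frac{1+\eta\Lambda(u)}u.\tag{1.7}$$
We use the functions in (1.7) for other values of $q$ as well. The function $\Psi$ is concave, nondecreasing and continuous on $[0,\infty)$. It satisfies $\Psi(0)=1/u_+$ and $\Psi(\eta)\sim\sqrt{2\eta}$ as $\eta\to\infty$.

**Theorem 1.2** (Uniform asymptotics of the Heston boundary). *Assume Hypothesis 1.1 and let $M>0$. The following hold as $\tau\downarrow0$, uniformly for $0\le y\le M$.*

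1. *If $q<r$, then $x(\tau,y)=(1+o(1))\,\tau\,\Phi(y/\tau)$. Moreover, $\Phi(0)>0$ and $\Phi(\eta)\sim\sqrt{\eta\log\eta}$ as $\eta\to\infty$.*
2. *If $q=r$, then $x(\tau,y)=(1+o(1))\,\tau\ell\,\Psi\big(y/(\tau\ell)\big)$.*
3. *If $q>r$, then $x(\tau,y)=\tau\,\Phi(y/\tau)+o\big(\sqrt{\tau(y+\tau)}\big)$. Moreover, $\Phi(0)\ge0$ and $\Phi(\eta)\sim c_*\sqrt\eta$ as $\eta\to\infty$.*

*In the first and third cases, $\Phi$ is finite, continuous and nondecreasing on $[0,\infty)$.*

**Remark 1.3** (Positive and zero variance). For fixed $y>0$ we recover (1.2). At zero variance,
$$x(\tau,0)\sim\Phi(0)\,\tau\quad(q<r),\qquad x(\tau,0)\sim\frac{\sigma\sqrt{1-\rho^2}}{2\arccos\rho}\,\tau\log\frac1\tau\quad(q=r).$$
The transition occurs at $y\asymp\tau$ if $q\ne r$ and at $y\asymp\tau\ell$ if $q=r$.

#### 1.2.2. Diffusion models at positive variance

**Hypothesis 1.4** (Local diffusion structure). The price $S$ is nonnegative, continuous and adapted. Until it leaves an open set $\mathscr O\subset\mathbb R^n$, a process $Z$ with $Z^1=\log S$ solves $dZ=\mu(Z)\,dt+\Sigma(Z)\,dB$, where $B$ is a vector Brownian motion. The coefficients $\mu,\Sigma$ are locally bounded on $\mathscr O$. With $(a^{ij})=\Sigma\Sigma^T$ and $v=a^{11}$, we require that

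- $v$ is positive and $C^2$, and $\mu^1=\delta-v/2$;
- $\chi=\sum_ja^{1j}\partial_jv$ is locally Lipschitz.

No further ellipticity is required, and nothing else is assumed outside $\mathscr O$. Local, stochastic and multi-factor volatility models are included.

**Theorem 1.5** (Skew correction in diffusion models). *Assume Hypothesis 1.4 and let $\mathscr K\subset\mathscr O$ be compact. There is a constant $C$ such that the following holds for all small $\tau$. Let $Z_0\in\mathscr K$, set*
$$y=v(Z_0),\qquad\gamma=\frac{\chi(Z_0)}{4y^2},\qquad\bar x=\bar x(\tau,y),$$
*and suppose that $\bar x/2\le x\le2\bar x$. If $q\le r$, then*

1. *immediate exercise is optimal when $x\ge\bar x+\gamma\bar x^2+C\tau$;*
2. *immediate exercise is not optimal when $x\le\bar x+\gamma\bar x^2-C\tau$.*

*If $q>r$, the same assertions hold with $C\tau\ell$ in place of $C\tau$.*

**Remark 1.6** (The Heston correction). The proof also gives $\bar x^2=y\tau(\ell+O(1))$ for $q<r$ and $\bar x^2=y\tau(2\ell-\log\ell+O(1))$ for $q=r$. In the Heston model, $\gamma=\rho\sigma/(4y)$. Thus, for $q<r$ and fixed $y>0$,
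$$x(\tau,y)=\bar x(\tau,y)+\frac{\rho\sigma}4\,\tau\log\frac1\tau+O(\tau).$$

#### 1.2.3. Rough volatility models

**Hypothesis 1.7** (Volterra volatility). Let $0<H<1/2$ and $y>0$, and let $W,B$ be Brownian motions with correlation $\rho\in[-1,1]$. We have $dS=S(\delta\,dt+\sqrt y\,f(t,Q_t)\,dW)$, where $Q$ is a continuous adapted solution of
$$Q_t=\int_0^t(t-s)^{H-1/2}\big(\mu(Q_s)\,ds+\varsigma(Q_s)\,dB_s\big).$$
The functions $f,\mu,\varsigma$ are Borel and locally bounded. Near the origin, $\varsigma(w)=1+O(|w|)$ and $f(t,w)=1+\nu w+O(w^2+t^H)$ for a constant $\nu$.

This covers the rough Heston model at positive variance, and the rough Bergomi model with a positive $H$-Hölder forward variance curve. Let $x(\tau)$ denote the exercise boundary at time zero.

**Theorem 1.8** (Skew correction in rough models). *Assume Hypothesis 1.7 and put $\bar x=\bar x(\tau,y)$. If $q\le r$, then*
$$x(\tau)=\bar x+(\gamma_H+o(1))\,\tau^{H-1/2}\,\bar x^2,\qquad\gamma_H=\frac{\rho\nu}{\sqrt y\,(H+\frac12)(H+\frac32)}.$$
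*If $q>r$, then $x(\tau)=\bar x+O(\tau^{H+1/2}\ell)$.*

### 1.3. Survey of previous results on exercise boundaries near maturity

#### 1.3.1. One-factor models

The laws (1.2) are due to Barles et al. [BBRS] and Lamberton and Villeneuve [LV]. Finer Black–Scholes expansions appear in [EKK, CC]. Chevalier [Ch] obtained the leading term under local volatility. For $q\le r$, Theorem 1.5 adds the next term even in that setting. Lévy models are treated in [LM, BL, FG]. Lamberton and Mikou [LM] found a linear rate for processes of finite variation, and Remark 1.3 exhibits such a rate in a diffusion model.

From this literature we take two ideas: comparison with European prices [BBRS], and rescaling to an auxiliary stopping problem [LV].

#### 1.3.2. Stochastic volatility models

Medvedev and Scaillet [MS] derived short-maturity price approximations from a proxy for the exercise rule. Lamberton and Terenzi [LT] established the qualitative properties of the Heston price and boundary. For $q\le r$, Jeon, Kim and Oh [JKO] proved that the boundary is smooth at positive variance and continuous at zero variance. They also proved that it tends to the strike at maturity, uniformly for bounded variance. The perpetual boundary near zero variance is studied in [KJO].

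#### 1.3.3. European asymptotics

The function $\Lambda$ is the small-time cumulant function of Forde and Jacquier [FJ]. Moderate deviation estimates for European options at fixed positive variance are given in [FGP, BFGHS]. The quantities $\sqrt y\,\gamma$ and $\sqrt y\,\gamma_H\tau^{H-1/2}$ are the known short-maturity implied volatility skews [BBF, ALV, Fu]. The change of variable in §6 is the second-order expansion of the distance function of [BBF].

### 1.4. Further work

We do not have a closed formula for $\Phi$, and we do not decide when $\Phi(0)>0$ for $q>r$. For $q>r$, Theorems 1.5 and 1.8 bound the correction without identifying it. Rough models at zero variance are not treated.

### 1.5. Outline of the article

In §2 we collect properties of the Heston process and give a local criterion for exercise. Theorem 1.2 is proved in §3 in the regimes governed by rare events, and in §4 in the self-similar regimes. In §5 we analyze a Brownian stopping problem. We compare it with diffusion models in §6 and with rough models in §7. Appendix A contains the martingale estimates for these comparisons.

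### 1.6. Notation and conventions

Filtrations satisfy the usual conditions and are trivial at time zero. Positive constants $c,C$ may change from line to line and never depend on $\tau$ or on a stopping time. We always write $X=\log(S/S_0)$.

We use the standard theory of optimal stopping for continuous Markov processes with continuous value function [PS, Chapter I]. The value process, with accumulated rewards included, is a supermartingale. It is a martingale between any stopping time and the next entry into the stopping region. The value is the same in every filtration for which the process is Markov.

## 2. Properties of the Heston process and the exercise premium

Throughout §§2–4 we assume Hypothesis 1.1. Equation (1.4) has a unique strong solution with $Y\ge0$, whether or not the Feller condition holds [FP, §2]. The process $e^{-\delta t}S_t$ is a martingale [AP]. Since $(1-S)^+=1-S+(S-1)^+$, Itô's formula shows that the exercise premium is
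$$\Pi(\tau,x,y)=\sup_{\vartheta\le\tau}\mathbb E\Big[e^{-r\vartheta}(S_\vartheta-1)^+-\int_0^\vartheta e^{-rt}(r-qS_t)\,dt\Big].\tag{2.1}$$
It is continuous, nonincreasing in $x$, and nondecreasing in $\tau$ and $y$ [LT, Proposition 4.1]. We also set
$$\mathcal C(\tau,x,y)=\mathbb E(e^{X_\tau-x}-1)^+,\qquad\mathcal C^*(\tau,x,y)=\sup_{\vartheta\le\tau}\mathbb E(e^{X_\vartheta-x}-1)^+.$$

The function $\mathcal C$ is nondecreasing in $y$. Indeed, by the additivity of square-root processes [SW], the solution started at $y+y'$ has the law of a sum of two independent solutions. One starts at $y$, and the other starts at $y'$ and has $a=\delta=0$. The exponential of the second log-price has mean one, so Jensen's inequality applies.

**Lemma 2.1** (Exponential moments). *Let $u\ne0$ range over a compact subset of $(u_-,u_+)$. As $\tau\to0$ and $\tau/u\to0$, both $\log\mathbb Ee^{uX_\tau/\tau}$ and $\log\sup_{\vartheta\le\tau}\mathbb Ee^{uX_\vartheta/\tau}$ are of the form*
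$$(1+o(1))\,\frac y\tau\,\Lambda(u)+O(1),$$
*uniformly in $y\ge0$. The function $\Lambda$ is smooth and convex on $(u_-,u_+)$, with $\Lambda(u)\sim u^2/2$ at zero and $\Lambda(u)\to\infty$ as $u\uparrow u_+$.*

*Proof.* Let $\psi(0)=0$ and
$$\psi'=\tfrac12(1-\tau/u)+(\rho\sigma u-\kappa\tau)\psi+\tfrac12\sigma^2u^2\psi^2.$$
When $\tau$ and $\tau/u$ are replaced by zero, the solution exists on $[0,1]$ for $u\in(u_-,u_+)$ and satisfies $\psi(1)=\Lambda(u)/u^2>0$. By continuous dependence, in our limit $\psi$ is nonnegative and bounded on $[0,1]$, and $u^2\psi(1)=(1+o(1))\Lambda(u)$.

By Itô's formula,
$$\exp\Big(\frac u\tau(X_t-\delta t)+\frac{u^2}\tau\psi(1-t/\tau)Y_t+au^2\int_0^{1-t/\tau}\psi\Big)$$
is a positive local martingale on $[0,\tau]$. It is a true martingale because the Riccati solution is finite on this interval [FM, Theorem 3.3]. Optional sampling gives both estimates. The function $\Lambda$ is convex as a limit of cumulant functions, and its other properties follow from (1.7). ∎

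The next lemma is a probabilistic form of the nondegeneracy property of obstacle problems [Ca]. It holds uniformly up to $y=0$.

**Lemma 2.2** (Local criterion for exercise). *Let $\tau\le1$, $y\le M$, $0<\varepsilon\le1$ and $\lambda=\sqrt{\tau(y+\tau)}$. There is $c>0$, depending only on $M$ and the model, such that if $x>\varepsilon\lambda$ and*
$$\Pi\big(\tau,x-\varepsilon\lambda,\,y+\varepsilon(y+\tau)\big)\le c\,\varepsilon^2\tau\,\big(r-qs_0e^{\varepsilon\lambda-x}\big),\tag{2.2}$$
*then $\Pi(\tau,x,y)=0$.*

*Proof.* Put $h=\varepsilon\lambda$ and $k=\varepsilon(y+\tau)$. Let $\zeta$ be the first time that $|X|=h$ or $Y=y+k$. Before $\zeta$ we have $Y\le2(y+\tau)$, and also $h,k\ge\varepsilon\tau$. Hence the drift of $X^2/h^2+((Y-y)^+)^2/k^2$ is at most $C/(\varepsilon^2\tau)$. For every $\vartheta\le\tau$ this gives
$$\mathbb P(\zeta\le\vartheta)\le C\varepsilon^{-2}\tau^{-1}\,\mathbb E[\vartheta\wedge\zeta].$$

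Up to time $\zeta$, the terminal reward in (2.1) vanishes and the running cost is at least $e^{-r}(r-qs_0e^{h-x})$. On $\{\zeta<\vartheta\}$, the strong Markov property and monotonicity bound the conditional reward after $\zeta$ by $\Pi(\tau,x-h,y+k)$. Therefore
$$J(\vartheta)\le\Big(C\varepsilon^{-2}\tau^{-1}\Pi(\tau,x-h,y+k)-e^{-r}(r-qs_0e^{h-x})\Big)\mathbb E[\vartheta\wedge\zeta].$$
By (2.2), this is nonpositive when $c$ is small. ∎

## 3. The Heston boundary in the logarithmic regimes

In this section we prove Theorem 1.2 (2), and we find the boundary when $q<r$ and $y/\tau\to\infty$. Both results rest on an estimate for call prices that is valid for all bounded $y\geq 0$.

**Proposition 3.1** (Call prices far from the money). *Consider a sequence with $\tau\to0$, $y$ bounded, $L\to\infty$ and $L\le\ell$. Put $D=\tau L\,\Psi(y/(\tau L))$. For each $\varepsilon\in(0,1)$,*
$$\limsup\frac1L\log\frac{\mathcal C^*(\tau,(1+\varepsilon)D,y)}D<-1<\liminf\frac1L\log\frac{\mathcal C(\tau,(1-\varepsilon)D,y)}D.$$

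*Proof.* Note that $D\asymp\tau L+\sqrt{y\tau L}\to0$. Passing to subsequences, we may assume that $y/(\tau L)\to\eta\in[0,\infty]$. Apply Lemma 2.1 with $u=p/\Psi(y/(\tau L))$. For $0<p<p_+$ we obtain
$$\frac1L\log\mathbb Ee^{LpX_\tau/D}\to\Gamma(p),$$
and the same limit holds for the supremum over stopping times. If $\eta<\infty$, then $\Gamma(p)=\eta\Lambda(p/\Psi(\eta))$ and $p_+=u_+\Psi(\eta)$. If $\eta=\infty$, then $\Gamma(p)=p^2/4$ and $p_+=\infty$. In both cases,
$$\inf_{0<p<p_+}\frac{1+\Gamma(p)}p=1.\tag{3.1}$$

**Step 1** (Upper bound). Choose $p$ with $1+\Gamma(p)\le(1+\varepsilon/2)p$. For $P\ge1$ we have $(e^z-1)^+\le e^{Pz}/P$. Taking $P=Lp/D$ gives
$$\mathcal C^*(\tau,(1+\varepsilon)D,y)\le D\exp\big(-(1+\varepsilon p/2+o(1))L\big).$$

**Step 2** (Lower bound when $\eta>0$). The derivative $\Gamma'$ increases from $0$ to $\infty$, so we may choose $p$ with $\Gamma'(p)=1-\varepsilon/2$. Consider the probability measure with density proportional to $e^{LpX_\tau/D}$. Under it, $X_\tau/D\to\Gamma'(p)$ in probability, by the exponential Chebyshev inequality and the differentiability of $\Gamma$ at $p$. Returning to the original measure gives
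$$\mathbb P\big(X_\tau>(1-3\varepsilon/4)D\big)\ge\exp\big(-(p\Gamma'(p)-\Gamma(p)+o(1))L\big).$$
By (3.1), $p\Gamma'(p)-\Gamma(p)\le1-\varepsilon p/2$. On this event the call pays at least $\varepsilon D/4$, which proves the bound.

**Step 3** (Lower bound when $\eta=0$). Here $D\sim\tau L/u_+$. Since $\mathcal C$ is monotone in $y$ and $\varepsilon$ is arbitrary, we may take $y=0$. Fix a small $\beta\in(0,\varepsilon/4)$, and put $h=\beta\tau$ and $y'=\beta^2\tau L$.

The variable $Y_h$ has a gamma law with shape $2a/\sigma^2$ and scale asymptotic to $\sigma^2h/2$. Hence
$$\mathbb P(Y_h\ge y')=\exp\big(-(2\beta/\sigma^2+o(1))L\big).$$
Lemma 2.1, with horizon $h$ and a fixed negative $u$, gives $\mathbb P(X_h<-\varepsilon D/4)\le Ce^{-c\varepsilon L/\beta}$. For small $\beta$, the second probability is negligible compared with the first.

Now apply Step 2 with horizon $\tau'=(1-\beta)\tau$, variance $y'$ and level $L'=(1-\varepsilon/4)L$. The corresponding distance satisfies $D'\ge\tau'L'/u_+\ge(1-\varepsilon/2)D$. Thus $(1-3\varepsilon/4)D\le(1-\varepsilon/4)D'$. The Markov property and monotonicity give
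$$\begin{aligned}\mathcal C(\tau,(1-\varepsilon)D,0)&\ge\mathbb P(Y_h\ge y',\,X_h\ge-\varepsilon D/4)\;\mathcal C(\tau',(1-\varepsilon/4)D',y')\\&\ge D\exp\big(-(1-\varepsilon/4+2\beta/\sigma^2+o(1))L\big).\end{aligned}$$
It remains to take $\beta<\varepsilon\sigma^2/8$. ∎

**Proposition 3.2** (Boundary in the logarithmic regimes). *Let $\tau\to0$ with $y$ bounded. If $q=r$, then $x(\tau,y)\sim\tau\ell\,\Psi(y/(\tau\ell))$. If $q<r$ and $y/\tau\to\infty$, then $x(\tau,y)\sim\sqrt{y\tau\log(y/\tau)}$.*

*Proof.* If $q=r$, take $L=\ell$ and $k=D$. If $q<r$, take $L=\frac12\log(y/\tau)$ and $k=1$. In both cases the assertion is $x(\tau,y)\sim D$, and
$$De^{-L}=\tau k\,e^{o(L)}.\tag{3.2}$$
Fix $\varepsilon\in(0,1)$.

First let $x=(1-\varepsilon)D$ and take $\vartheta=\tau$ in (2.1). The expected running cost is $1-e^{-r\tau}-e^{-x}(1-e^{-q\tau})\le C\tau k$. Hence $\Pi\ge e^{-r\tau}\mathcal C-C\tau k$, which is eventually positive by Proposition 3.1 and (3.2).

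Next let $x=(1+2\varepsilon)D$. We apply Lemma 2.2 with $1/L$ in place of its $\varepsilon$. We have $\lambda/L=o(D)$. Replacing $y$ by $y+(y+\tau)/L$ multiplies $D$ by $1+o(1)$, because $\Psi$ is positive, continuous and concave. Since $qS-r\le q(S-1)^+$, formula (2.1) gives $\Pi\le(1+q\tau)\mathcal C^*$.

By Proposition 3.1 and (3.2), the left side of (2.2) is therefore at most $\tau ke^{-cL}$ eventually. The right side is at least $c\tau k/L^2$. Thus $\Pi(\tau,x,y)=0$. ∎

Since the sequence was arbitrary, Theorem 1.2 (2) follows.

## 4. The Heston boundary in the self-similar regimes

We now assume $q\ne r$ and complete the proof of Theorem 1.2. We first show that the rescaled premium converges. To pass from premiums to boundaries, we then need the continuity of $\Phi$.

**Lemma 4.1** (Convergence of the premium). *Let $\tau\to0$ with $y$ bounded, and let $z\in\mathbb R$.*

1. *If $y/\tau\to\eta<\infty$, then $\Pi(\tau,\tau z,y)/\tau\to U(1,z,\eta)$ when $q<r$, and $\Pi(\tau,\tau z,y)/(r\tau^2)\to U(1,z,\eta)$ when $q>r$.*
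2. *If $q>r$ and $y/\tau\to\infty$, then $\Pi(\tau,\sqrt{y\tau}\,z,y)/(r\tau\sqrt{y\tau})\to U_\infty(z)$.*

*The same limits hold if $z$ is replaced by a sequence converging to $z$.*

*Proof.* Put $w=\tau$ in the first case and $w=\sqrt{y\tau}$ in the second. The processes $\hat X_t=X_{\tau t}/w$ and $\hat Y_t=\tau Y_{\tau t}/w^2$ solve
$$d\hat X=\Big(\frac{\delta\tau}w-\frac w2\hat Y\Big)dt+\sqrt{\hat Y}\,dW,\qquad d\hat Y=\Big(\frac{a\tau^2}{w^2}-\kappa\tau\hat Y\Big)dt+\frac{\sigma\tau}w\sqrt{\hat Y}\,dB.$$
Realize these equations and (1.5) with the same Brownian motions.

In the first case, the Yamada–Watanabe estimate gives $\mathbb E|\hat Y_t-\eta_t|\le|y/\tau-\eta|+C\tau$ for $t\le1$. In the second, $\sup_{t\le1}\mathbb E|\hat Y_t-1|\to0$. Since $(\sqrt b-\sqrt{b'})^2\le|b-b'|$, Doob's inequality shows that $\mathbb E\sup_{t\le1}|\hat X_t-\xi_t|\to0$. In the second case $\xi$ is replaced by $W$.

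Lemma 2.1 with $u=\pm c\tau/w$ gives $\sup_{\vartheta\le1}\mathbb Ee^{c|\hat X_\vartheta|}\le C$ for a small $c>0$. We may therefore linearize $S=s_0e^{w(\hat X-z)}$ in (2.1), with an error $O(w^2)$ in mean, uniformly over stopping times.

If $q<r$, the reward divided by $\tau$ differs from $\mathbb E[(\xi_\vartheta-z)^+-\delta\vartheta]$ by $o(1)$, uniformly in $\vartheta$. If $q>r$, then $qS-r=r(e^{w(\hat X-z)}-1)$, and the terminal reward is negligible:
$$\mathbb E(S_\vartheta-1)^+\le\mathbb ES_\vartheta^{c/w}\le Cs_0^{c/w}=o(\tau w).$$
Taking suprema proves both limits. The last assertion follows from monotonicity in $x$ and continuity of the limits in $z$. ∎

**Corollary 4.2** (Large variance when $q>r$). *If $q>r$, $\tau\to0$, $y$ is bounded and $y/\tau\to\infty$, then $x(\tau,y)\sim c_*\sqrt{y\tau}$.*

*Proof.* If $z<c_*$, then eventually $\Pi(\tau,\sqrt{y\tau}z,y)>0$, by (1.3) and Lemma 4.1. If $z>c_*$, choose $\varepsilon$ with $z-\varepsilon>c_*\sqrt{1+\varepsilon}$. At $x=\sqrt{y\tau}z$, the left side of (2.2) is $o(\tau\sqrt{y\tau})$ by Lemma 4.1. The right side is at least $c\tau\sqrt{y\tau}$. Hence the premium vanishes. ∎

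The function $U$ is nonnegative, convex and nonincreasing in $z$, and nondecreasing in $t$. It is jointly continuous, by the coupling above. It is nondecreasing in $\eta$, by Lemma 4.1. The scale invariance of (1.5) gives
$$U(t,z,\eta)>0\quad\Longleftrightarrow\quad z<t\,\Phi(\eta/t).\tag{4.1}$$
Lemma 4.1 also gives
$$\Phi(\eta)\le\liminf\frac{x(\tau,y)}\tau\qquad\text{when }\tau\to0,\ y/\tau\to\eta.\tag{4.2}$$

**Proposition 4.3** (Properties of the profile). *The function $\Phi$ is finite, nonnegative, nondecreasing and continuous on $[0,\infty)$. If $q<r$, then $\Phi(0)>0$.*

*Proof.* **Step 1** (Bounds). By Proposition 3.2 and Corollary 4.2, there are $\eta_1,\tau_1>0$ such that $x(\tau,\eta\tau)\le\eta\tau$ whenever $\eta\ge\eta_1$, $\tau\le\tau_1$ and $\eta\tau\le1$. So (4.2) shows that $\Phi$ is finite for large $\eta$. By monotonicity it is finite everywhere.

For $z<0$ we have $U>0$, so $\Phi\ge0$. If $q<r$, then
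$$U(1,0,0)\ge\mathbb E\xi_1^+-\delta=\mathbb E\xi_1^->0,$$
because $\xi_1$ is a nondegenerate Gaussian conditionally on $B$. Hence $\Phi(0)>0$.

**Step 2** (Continuity for $\eta>0$). By (4.1), $t\Phi(\eta/t)$ is nondecreasing in $t$. Therefore $\Phi(\eta)\le\Phi(\eta')\le(\eta'/\eta)\Phi(\eta)$ for $0<\eta<\eta'$.

**Step 3** (Continuity at zero). Suppose that $\Phi(0)<\Phi(0+)$. Choose $z_1<z_2$ and $\varepsilon\in(0,1)$ such that
$$\Phi(0)+\varepsilon<z_1,\qquad z_2+\varepsilon<(1-\varepsilon)\Phi(0+).$$
Start (1.5) at $\eta=0$, and let $\zeta=\varepsilon\wedge\inf\{t:|\xi_t|=\varepsilon\text{ or }\eta_t=1\}$. Put $U^i_t=U(1-t,z_i-\xi_t,\eta_t)$. Let $c^i_t$ be the running cost, which is $\delta$ if $q<r$ and $z_i-\xi_t$ if $q>r$.

On $[0,\zeta]$ there is no terminal reward, and $0<c^1\le c^2\le C$. Moreover, by (4.1),
$$U_t^i=0\quad\Longleftrightarrow\quad\eta_t=0.\tag{4.3}$$
The supermartingale property and $U_0^1=0$ give
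$$\mathbb EU^1_\zeta\le\mathbb E\int_0^\zeta c^1_t\,dt.\tag{4.4}$$

We claim that
$$\mathbb EU^2_\zeta\ge\mathbb E\int_0^\zeta c^2_t\,dt.\tag{4.5}$$
Fix $\beta>0$ and define
$$T_0=0,\qquad T_j'=\zeta\wedge\inf\{t\ge T_j:\eta_t=\beta\},\qquad T_{j+1}=\zeta\wedge\inf\{t\ge T_j':\eta_t=0\}.$$
By continuity of paths, $T_j=\zeta$ for all large $j$. Consider the bounded process $U^2-\int c^2$.

- On $[T_j',T_{j+1})$ the state lies in the continuation region, so the increment has mean zero.
- On a nontrivial interval $[T_j,T_j']$ we have $U^2_{T_j}=0$ by (4.3). So the increment is at least $-C(T_j'-T_j)$.

Summing the increments, we obtain
$$\mathbb E\Big[U^2_\zeta-\int_0^\zeta c^2_t\,dt\Big]\ge-C\int_0^1\mathbb P(\eta_t\le\beta)\,dt.$$
Since $\eta_t$ has a gamma law for $t>0$, the right side tends to zero with $\beta$. This proves (4.5).

We have $U^1_\zeta\ge U^2_\zeta$, so (4.4) and (4.5) force $U^1_\zeta=U^2_\zeta$ almost surely. On the other hand, (4.5) shows that $U^2_\zeta>0$ with positive probability. A nonnegative convex function of $z$ that vanishes for large $z$ is strictly decreasing where it is positive. Thus $U^1_\zeta>U^2_\zeta$ on that event, which is a contradiction. ∎

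*Proof of Theorem 1.2 (1) and (3).* Let $\tau\to0$ and $y/\tau\to\eta<\infty$, and take $z>\Phi(\eta)$. By continuity of $\Phi$, there is $\varepsilon\in(0,1)$ with
$$z-\varepsilon\sqrt{\eta+1}>\Phi\big(\eta+\varepsilon(\eta+1)\big)\ge0.$$
Take $x=\tau z$ in (2.2). By Lemma 4.1, the left side is $o(\tau)$ if $q<r$ and $o(\tau^2)$ if $q>r$. The right side is at least $c\tau$ and $c\tau^2$, respectively. Lemma 2.2 and (4.2) now give
$$x(\tau,y)/\tau\to\Phi(\eta).\tag{4.6}$$

Given $\eta_n\to\infty$, choose $\tau_n\to0$ so quickly that $\eta_n\tau_n\le1$ and $|x(\tau_n,\eta_n\tau_n)/\tau_n-\Phi(\eta_n)|\le1$. Proposition 3.2 and Corollary 4.2 then yield the stated behavior of $\Phi$ at infinity.

Finally, every sequence with $\tau\to0$ and $y\le M$ has a subsequence along which $y/\tau$ converges in $[0,\infty]$. The asserted asymptotics hold along it, by (4.6) if the limit is finite and by the preceding paragraph otherwise. This proves uniformity. ∎

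## 5. A Brownian stopping problem

This section prepares the proofs of Theorems 1.5 and 1.8. From now on, $y$ lies in a compact subset of $(0,\infty)$, $\tau$ is small, and
$$\Delta=\sqrt{\tau\ell},\qquad h=\sqrt{\tau/\ell}.$$

Assume for the moment that $q\le r$, and let $N$ be a Brownian motion with variance $y$ per unit time. Define
$$\mathcal J(\vartheta;d,\alpha)=\mathbb E\Big[(N_\vartheta-d)^+-\int_0^\vartheta(\alpha-qN_t)\,dt\Big],\qquad V(d,\alpha)=\sup_{\vartheta\le\tau}\mathcal J(\vartheta;d,\alpha).$$
The function $V$ is nonnegative, jointly convex, and nonincreasing in each variable. Its zero set is therefore convex. It follows that $g(\alpha)=\inf\{d:V(d,\alpha)=0\}$ is convex and nonincreasing.

**Lemma 5.1** (Location of the Brownian boundary). *For any fixed $c,C>0$, uniformly for $c\Delta\le\alpha\le C$, we have $g(\alpha)>0$ and*
$$g(\alpha)^2=2y\tau\Big(\log\frac1{\alpha\sqrt\tau}+O(1)\Big).$$

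*Proof.* Fix $L\in\mathbb R$ and define $d>0$ by $d^2=2y\tau(\log(1/(\alpha\sqrt\tau))+L)$. Then $d\asymp\Delta$. The Gaussian tail estimate gives, for $|d'-d|\le h$,
$$\mathbb E(N_\tau-d')^+\asymp\sqrt\tau\,\ell^{-1}e^{-d^2/(2y\tau)}=e^{-L}\alpha h^2.\tag{5.1}$$
The implied constants are independent of $L$ once $\tau$ is small.

**Case 1** (Large positive $L$). Let $\zeta$ be the exit time of $N$ from $(-h,h)$. Then $\mathbb P(\zeta\le\vartheta)\le yh^{-2}\mathbb E[\vartheta\wedge\zeta]$. Before $\zeta$ there is no terminal reward, and the running cost is at least $\alpha/2$. The conditional reward after $\zeta$ is at most
$$\mathbb E(N_\tau+h-d)^++\tau\,\mathbb E\big(q(N_\tau+h)-\alpha\big)^+.$$
Since $\alpha\ge c\Delta$, the second term is $O(\tau^{3/2+c'})$ for some $c'>0$, and so it is $o(\alpha h^2)$. By (5.1),
$$\mathcal J(\vartheta;d,\alpha)\le\big(Ce^{-L}+o(1)-\tfrac12\big)\,\alpha\,\mathbb E[\vartheta\wedge\zeta]\le0.$$

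**Case 2** (Large negative $L$). Put $p=d/(2\tau)$, and let $T$ be the first time that $N_t=pt-y/p$. Then $\mathbb ET=y/p^2\le Ch^2$, and the running cost before $T$ is at most $2\alpha$. Given $N_\tau=w\ge d$, the Brownian bridge formula gives
$$\mathbb P(T\le\tau\mid N_\tau=w)=\exp\Big(-\frac{2(w+y/p-p\tau)}{p\tau}\Big)\le e^{-2}.$$
By (5.1), $\mathcal J(T\wedge\tau;d,\alpha)\ge(ce^{-L}-C)\alpha h^2>0$. ∎

By Lemma 5.1, the equation $d=g(\delta+qd)$ has a unique solution $d_*\asymp\Delta$. It satisfies
$$d_*^2=y\tau(\ell+O(1))\quad(q<r),\qquad d_*^2=y\tau(2\ell-\log\ell+O(1))\quad(q=r).\tag{5.2}$$

The next lemma says that a relative error $\beta$ in the running cost moves the boundary by only $O(\beta h)$.

**Lemma 5.2** (Stability of the Brownian boundary). *Let $d_*/4\le d\le4d_*$, $\alpha=\delta+qd$, $e\ge0$ and $0<\beta\le1/2$. Then*
$$\begin{aligned}V(d-e,(1-\beta)\alpha)&=0&&\text{if }d>d_*+e+C\beta h,\\V(d+e,(1+\beta)\alpha)&>0&&\text{if }d<d_*-e-C\beta h.\end{aligned}$$

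*Proof.* Lemma 5.1 gives $g(\alpha/2)-g(\alpha)\le C\tau/\Delta=Ch$. By convexity,
$$0\le g(\alpha)-g((1+\beta)\alpha)\le g((1-\beta)\alpha)-g(\alpha)\le C\beta h.$$
Also, $g(\alpha)\le d_*$ when $d\ge d_*$, and $g(\alpha)\ge d_*$ when $d\le d_*$. The assertions follow. ∎

We again allow every $q\ge0$. Errors in $J(\vartheta)$ can be absorbed into the running cost if they are proportional to $\mathbb E\vartheta$. Accordingly, we call a stopping time $\zeta$, depending on $\tau$, *late* if
$$\mathbb P(\zeta<\vartheta)\le C\tau^3\,\mathbb E\vartheta\qquad\text{for all stopping times }\vartheta\le\tau.$$
The minimum of finitely many late times is late. Lemma A.2 supplies such times. In particular, a continuous local martingale starting at zero with $d\langle M\rangle\le k^2dt$ is $O(k\Delta)$ up to a late time. All pathwise statements below concern times $t\le\tau$.

**Lemma 5.3** (Localization of the reward). *Let $|x|\le C\Delta$. Suppose that, up to a late time $\zeta$, we have $|X|\le C\Delta$ and $e^{-\delta t}S_t$ is a local martingale. For $\vartheta\le\tau$, put $\bar\vartheta=\vartheta\wedge\zeta$. If $q\le r$, then*
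$$J(\vartheta)=\mathbb E\Big[(1+O(\Delta))(X_{\bar\vartheta}-x)^+-\int_0^{\bar\vartheta}\big(\delta+q(x-X_t)\big)dt\Big]+O(\Delta^2)\,\mathbb E\vartheta.\tag{5.3}$$
*If $q>r$, then*
$$J(\vartheta)=r\,\mathbb E\int_0^{\bar\vartheta}(X_t-x)\,dt+O(\Delta^2)\,\mathbb E\vartheta.\tag{5.4}$$

*Proof.* The put payoff lies in $[0,1]$, so $|J(\vartheta)-J(\bar\vartheta)|\le\mathbb P(\zeta<\vartheta)$. As $S$ is bounded up to $\zeta$, the value $J(\bar\vartheta)$ is given by the expectation in (2.1). Now expand the exponentials. If $q>r$, then $S<1$ up to $\zeta$ and the terminal reward vanishes. ∎

We shall also use the following observation. If $N$ is bounded up to $\zeta$, then replacing $\bar\vartheta$ by $\vartheta$ changes $\mathcal J$, or $\mathbb E\int_0^{\bar\vartheta}(N_t-x)\,dt$, by at most $C\mathbb P(\zeta<\vartheta)$. This follows by conditioning at time $\zeta$.

## 6. Diffusion models

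This section contains the proof of Theorem 1.5. For $q\le r$, we rescale the distance to the strike so that its variance rate is constant up to second order.

*Proof of Theorem 1.5.* Stop $Z$ on leaving a small fixed ball around $Z_0$, and apply Lemma A.2 to its martingale part. This gives a late time $\zeta$ up to which $|Z-Z_0|\le C\Delta$. The constants are uniform for $Z_0\in\mathscr K$. In Steps 1–3 we assume $q\le r$.

**Step 1** (Change of variable). Let $x\asymp\Delta$. Define
$$F(z)=-z^1(1+\gamma z^1)\sqrt{y/v(z)},\qquad d=F(Z_0)=x-\gamma x^2,\qquad\alpha=\delta+qd.$$
Note that $\alpha\ge c\Delta$. We have
$$\nabla F=\sqrt{y/v}\,\Big(-(1+2\gamma z^1)\,\mathbf e_1+\frac{z^1(1+\gamma z^1)}{2v}\nabla v\Big).$$
Along $Z$, up to time $\zeta$, we have $Z^1=X-x=O(\Delta)$ and $\chi/v^2=4\gamma+O(\Delta)$. Therefore
$$\sum_{i,j}a^{ij}\partial_iF\,\partial_jF=y\Big(1+z^1\big(4\gamma-\chi/v^2\big)+O(\Delta^2)\Big)=y\,(1+O(\Delta^2)).$$
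By Itô's formula, up to time $\zeta$,
$$F(Z_t)=d-M_t+O(\tau),\qquad d\langle M\rangle=y(1+O(\Delta^2))\,dt,\qquad|M|\le C\Delta,\tag{6.1}$$
where $M$ is a martingale. We also have $F(Z_t)=(1+O(\Delta))(x-X_t)$. Continue $M$ after $\zeta$ with the increments of $\sqrt y\,B^1$.

**Step 2** (Time change). For $m=1\pm C\Delta^2$, put $A_t=\langle M\rangle_t/(my)$. By the Dambis–Dubins–Schwarz theorem, $M_t=\sqrt m\,N_{A_t}$, where $N$ is a Brownian motion of variance $y$ in the time-changed filtration. The map $\vartheta\mapsto A_\vartheta$ is a bijection between the stopping times of the two filtrations.

We have $A'=1+O(\Delta^2)$. For $C$ large, $A'\le1$ with the upper sign and $A'\ge1$ with the lower sign. Since $\Delta^3\le\tau$, equation (6.1) gives $F(Z_t)=d-N_{A_t}+O(\tau)$ up to $\zeta$.

Insert this in (5.3). Up to $\zeta$ we have $\alpha+q|N_{A_t}|\le C\alpha$, and also $\Delta^2\le C\Delta\alpha$. Thus the errors in the running cost, those from the change of clock, and those from dividing by $1\pm C\Delta$ are all $O(\Delta\alpha)\,\mathbb EA_\vartheta$. So is the error from replacing $\bar\vartheta$ by $\vartheta$. For $\vartheta\le\tau$ we obtain
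$$(1-C\Delta)\,\mathcal J\big(A_\vartheta;d+C\tau,(1+C\Delta)\alpha\big)\le J(\vartheta)\le(1+C\Delta)\,\mathcal J\big(A_\vartheta;d-C\tau,(1-C\Delta)\alpha\big).\tag{6.2}$$

**Step 3** (Conclusion for $q\le r$). Use the upper sign for the upper bound in (6.2). Then $A_\vartheta\le\tau$ for every $\vartheta\le\tau$. Use the lower sign for the lower bound. Then every time-changed stopping time bounded by $\tau$ equals $A_\vartheta$ for some $\vartheta\le\tau$.

Since $\Delta h=\tau$, Lemma 5.2 gives the following for $d\in[d_*/4,4d_*]$. Immediate exercise is optimal if $d>d_*+C\tau$, and it is not optimal if $d<d_*-C\tau$.

Applying this to the Black–Scholes model, where $\gamma=0$, gives
$$\bar x=d_*+O(\tau).\tag{6.3}$$
The solution of $x-\gamma x^2=\bar x$ near zero is $\bar x+\gamma\bar x^2+O(\Delta^3)$. This proves the theorem for $q\le r$. Together with (5.2), it also proves Remark 1.6.

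**Step 4** (The case $q>r$). Up to $\zeta$, write the martingale part of $X$ as $\int\sqrt{v(Z)}\,dW$, and continue the Brownian motion $W$ afterwards. Put $N=\sqrt y\,W$. Since $\sqrt{v(Z)}-\sqrt y=O(\Delta)$, Lemma A.2 allows us to decrease $\zeta$ so that $X=N+O(\Delta^2)$ up to $\zeta$. By (5.4),
$$J(\vartheta)=r\,\mathbb E\int_0^\vartheta(N_t-x)\,dt+O(\Delta^2)\,\mathbb E\vartheta.$$
By (1.3) and Brownian scaling, exercise is optimal if $x\ge c_*\sqrt{y\tau}+C\Delta^2$, and is not optimal if $x\le c_*\sqrt{y\tau}-C\Delta^2$. The same argument applies to the Black–Scholes model, so
$$\bar x=c_*\sqrt{y\tau}+O(\tau\ell).\tag{6.4}$$
Since $\gamma\bar x^2=O(\tau)$, the proof is complete. ∎

## 7. Rough volatility models

This section contains the proof of Theorem 1.8. The volatility is no longer a semimartingale, so the change of variable in §6 is unavailable. Instead, we show that the paths which contribute to the terminal reward stay close to a straight line.

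*Proof of Theorem 1.8.* Put $\Delta_H=\tau^H\sqrt\ell$ and $N=\sqrt y\,W$. The correction that we seek has order $\Delta_H\Delta=\tau^{H+1/2}\ell$.

**Step 1** (Linearization). Stop the integral $\int\varsigma(Q)\,dB$ when $|Q|$ reaches a small fixed level. By Lemmas A.2 and A.3, $|Q|\le C\Delta_H$ until that time or a late time $\zeta$, whichever comes first. Hence, for small $\tau$, the fixed level is not reached by time $\zeta\wedge\tau$.

In what follows we decrease $\zeta$ finitely many times by means of Lemma A.2, applied to martingales stopped at the current $\zeta$. First, we arrange that $W$ and $B$ have the modulus (A.1). Next, Lemmas A.2 and A.3 applied to $\int(\varsigma(Q)-1)\,dB$ give
$$Q=G+O(\Delta_H^2),\qquad G_t:=\int_0^t(t-s)^{H-1/2}dB_s.$$
Thus $f(t,Q_t)=1+\nu G_t+O(\tau^H)$ and $G=O(\Delta_H)$. Two more applications of Lemma A.2 give, up to $\zeta$,
$$X_t=N_t+\nu\sqrt y\int_0^tG\,dW+O(\tau^H\Delta),\qquad\int_0^tG\,dW=O(\Delta_H\Delta).\tag{7.1}$$

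If $q>r$, then (5.4), (7.1) and (1.3) give $x(\tau)=c_*\sqrt{y\tau}+O(\Delta_H\Delta)$, exactly as in Step 4 of §6. In view of (6.4), this is the assertion. We now assume $q\le r$.

**Step 2** (Paths near a line). Let $d=d_*+O(\Delta_H\Delta)$, and set
$$\alpha=\delta+qd,\qquad x=d+\gamma_H\tau^{H-1/2}d^2,\qquad p=\frac d{\sqrt y\,\tau}.$$
Define $R$ by $X_t-x=N_t-d+R_t$. By (7.1), $|R|\le C_1\Delta_H\Delta$ up to $\zeta$.

Fix $\omega\in(0,1)$. Put $\tilde W_t=W_t-pt$ and $\tilde B_t=B_t-\rho pt$, and let $T$ be the first time that $\max\{|\tilde W|,|\tilde B|\}=\omega\Delta$. The constants below do not depend on $\omega$, although the required smallness of $\tau$ does.

The process $\tilde B$ also has the modulus (A.1), with a larger constant. By Lemma A.3, up to time $T\wedge\zeta$,
$$|G_t-\bar G_t|\le C\omega^H\Delta_H,\qquad\bar G_t:=\frac{\rho p\,t^{H+1/2}}{H+\frac12}.$$
After decreasing $\zeta$ once more, $\int(G-\bar G)\,dW=O(\omega^H\Delta_H\Delta)$ up to $T\wedge\zeta$. Integration by parts gives $\int\bar G\,d\tilde W=O(\omega\Delta_H\Delta)$ on the same interval. Finally,
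$$\nu\sqrt y\int_0^t\bar G_s\,p\,ds=\gamma_H\tau^{H-1/2}d^2\,(t/\tau)^{H+3/2}.$$

If $t\le T$ and $N_t\ge d-C_1\Delta_H\Delta$, then the bound on $\tilde W$ forces $t/\tau\ge1-C\omega$. Combining these estimates with (7.1), we find that
$$|R_t|\le e:=C\omega^H\Delta_H\Delta\qquad\text{if }t\le T\wedge\zeta\text{ and }N_t\ge d-C_1\Delta_H\Delta.\tag{7.2}$$

**Step 3** (Paths away from the line). Let $\vartheta\le\tau$ and $\bar\vartheta=\vartheta\wedge\zeta$, and consider the event
$$\mathcal B=\{T\le\bar\vartheta,\ N_{\bar\vartheta}\ge d-C_1\Delta_H\Delta\}.$$
Put $p'=\omega\Delta/\tau$. For each of the four processes $I\in\{\pm W,\pm B\}$, let $M_t=pW_t+p'I_{t\wedge T}$. Then
$$M_t-\tfrac12\langle M\rangle_t=pW_t-\tfrac12p^2t+p'\big(I-p\langle I,W\rangle\big)_{t\wedge T}-\tfrac12p'^2(t\wedge T).$$
On $\mathcal B$, one of the four choices has $(I-p\langle I,W\rangle)_T=\omega\Delta$. For that choice, the last display at $t=\bar\vartheta$ is at least
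$$\frac{d^2}{2y\tau}+\frac{\omega^2\ell}2-o(1).$$

We have $d\langle M\rangle\le C(\ell/\tau)\,dt$. Lemma 5.1 gives $e^{-d^2/(2y\tau)}\le C\alpha\sqrt\tau$. Therefore Lemma A.1 yields
$$\Delta\,\mathbb P(\mathcal B)\le C\ell^{3/2}\tau^{\omega^2/2}\,\alpha\,\mathbb E\vartheta\le\alpha\,\mathbb E\vartheta.\tag{7.3}$$

**Step 4** (Comparison). If $N_{\bar\vartheta}<d-C_1\Delta_H\Delta$, then $X_{\bar\vartheta}<x$. Together with (7.2), this gives
$$(N_{\bar\vartheta}-d-e)^+-C_1\Delta_H\Delta\,\mathbf 1_{\mathcal B}\le(X_{\bar\vartheta}-x)^+\le(N_{\bar\vartheta}-d+e)^++C_1\Delta_H\Delta\,\mathbf 1_{\mathcal B}.$$
The running cost in (5.3) equals $\alpha-qN_t+O(\Delta_H\alpha)$. Using (7.3), and absorbing errors as in (6.2), we obtain
$$(1-C\Delta)\,\mathcal J\big(\vartheta;d+e,(1+C\Delta_H)\alpha\big)\le J(\vartheta)\le(1+C\Delta)\,\mathcal J\big(\vartheta;d-e,(1-C\Delta_H)\alpha\big).$$

Now $\Delta_Hh=o(\Delta_H\Delta)$. By Lemma 5.2, the premium vanishes for $d=d_*+2e$ and is positive for $d=d_*-2e$. The premium is monotone in $x$, so
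$$x(\tau)=d_*+\gamma_H\tau^{H-1/2}d_*^2+O(\omega^H\Delta_H\Delta).$$
Since $\omega$ is arbitrary and $d_*=\bar x+O(\tau)$ by (6.3), the theorem follows. ∎

## Appendix A. Martingale estimates proportional to the expected stopping time

**Lemma A.1** (Exponential inequality). *Let $M$ be a continuous local martingale with $M_0=0$. For every bounded stopping time $\vartheta$ and every $m\ge1$,*
$$\mathbb P\Big(\sup_{t\le\vartheta}\big(M_t-\tfrac12\langle M\rangle_t\big)\ge m\Big)\le2e^{-m}\,\mathbb E\langle M\rangle_\vartheta.$$

*Proof.* Let $\mathcal E=\exp(M-\frac12\langle M\rangle)$. The nonnegative process $\mathcal E-1-\log\mathcal E$ differs from $\frac12\langle M\rangle$ by a local martingale. Stop it at $\vartheta$ or when $\log\mathcal E=m$, whichever comes first. Localization and Fatou's lemma bound its mean by $\frac12\mathbb E\langle M\rangle_\vartheta$. Finally, $e^m-1-m\ge e^m/4$ for $m\ge1$. ∎

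**Lemma A.2** (Modulus of continuity up to a late time). *Let $M$ be a continuous local martingale with $d\langle M\rangle\le k^2dt$. There is a late time $\zeta$ such that*
$$|M_t-M_s|\le Ck\sqrt{(t-s)\log\tfrac1{t-s}},\qquad0\le s<t\le\zeta\wedge\tau.\tag{A.1}$$
*All constants are absolute.*

*Proof.* We may take $k=1$. For a dyadic subinterval $I$ of $[0,\tau]$ of length $b$, put $m_b=4\sqrt{b\log(1/b)}$. Apply Lemma A.1 to $\pm(m_b/b)\int\mathbf 1_I\,dM$. The probability that $|\int\mathbf 1_I\,dM|$ reaches $m_b$ by time $\vartheta$ is at most
$$64\,b^7\log(1/b)\;\mathbb E\big|I\cap[0,\vartheta]\big|.$$
Let $\zeta$ be the infimum of these hitting times over all $I$. Summing first over intervals of equal length and then over $b=2^{-j}\tau$ shows that $\zeta$ is late.

Every $[s,t]\subset[0,\tau]$ is covered by at most two adjacent dyadic intervals of length between $t-s$ and $2(t-s)$. This gives (A.1). ∎

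**Lemma A.3** (Fractional integrals). *Let $0<H<1/2$ and $0<\omega\le1$. Let $M$ be a continuous semimartingale with $M_0=0$ and bounded drift and variance rates. On the event that*
$$|M_u-M_s|\le k\min\Big\{\omega\Delta,\sqrt{(u-s)\log\tfrac1{u-s}}\Big\}\qquad\text{for }0\le s<u\le t\le\tau,$$
*the continuous version of the fractional integral satisfies*
$$\Big|\int_0^t(t-s)^{H-1/2}dM_s\Big|\le Ck\,\omega^H\tau^H\sqrt\ell.$$

*Proof.* By the stochastic Fubini theorem, the integral equals
$$t^{H-1/2}M_t+\big(\tfrac12-H\big)\int_0^t(M_t-M_{t-b})\,b^{H-3/2}\,db.$$
Both sides are continuous in $t$, so the identity holds for all $t$ simultaneously. For $b\le\tau$ we have $\sqrt{b\log(1/b)}\le C\Delta(b/\tau)^{1/2-H/4}$. Using $\min\{A,A'\}\le A^HA'^{1-H}$, we obtain
$$|M_t-M_{t-b}|\le Ck\,\omega^H\Delta\,(b/\tau)^{1/2-3H/4}.$$
Substituting this bound in both terms proves the lemma. ∎

## References

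[ALV] E. Alòs, J. A. León and J. Vives, *On the short-time behavior of the implied volatility for jump-diffusion models with stochastic volatility*, Finance Stoch. 11 (2007), 571–589.

[AP] L. Andersen and V. Piterbarg, *Moment explosions in stochastic volatility models*, Finance Stoch. 11 (2007), 29–50.

[BBF] H. Berestycki, J. Busca and I. Florent, *Computing the implied volatility in stochastic volatility models*, Comm. Pure Appl. Math. 57 (2004), 1352–1373.

[BBRS] G. Barles, J. Burdeau, M. Romano and N. Samsoen, *Critical stock price near expiration*, Math. Finance 5 (1995), 77–95.

[BFGHS] C. Bayer, P. Friz, A. Gulisashvili, B. Horvath and B. Stemper, *Short-time near-the-money skew in rough fractional volatility models*, Quant. Finance 19 (2019), 779–798.

[BL] A. Bouselmi and D. Lamberton, *The critical price of the American put near maturity in the jump diffusion model*, arXiv:1406.6615.

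[Ca] L. Caffarelli, *The obstacle problem revisited*, J. Fourier Anal. Appl. 4 (1998), 383–402.

[CC] X. Chen and J. Chadam, *A mathematical analysis of the optimal exercise boundary for American put options*, SIAM J. Math. Anal. 38 (2007), 1613–1641.

[Ch] E. Chevalier, *Critical price near maturity for an American option on a dividend-paying stock in a local volatility model*, Math. Finance 15 (2005), 439–463.

[EKK] J. D. Evans, R. Kuske and J. B. Keller, *American options on assets with dividends near expiry*, Math. Finance 12 (2002), 219–237.

[FG] J. E. Figueroa-López and R. Gong, *Near-maturity asymptotics of critical prices of American put options under exponential Lévy models*, arXiv:2512.17791.

[FGP] P. Friz, S. Gerhold and A. Pinter, *Option pricing in the moderate deviations regime*, Math. Finance 28 (2018), 962–988.

[FJ] M. Forde and A. Jacquier, *Small-time asymptotics for implied volatility under the Heston model*, Int. J. Theor. Appl. Finance 12 (2009), 861–876.

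[FM] D. Filipović and E. Mayerhofer, *Affine diffusion processes: theory and applications*, in Advanced Financial Modelling, de Gruyter, 2009.

[FP] P. M. N. Feehan and C. A. Pop, *Stochastic representation of solutions to degenerate elliptic and parabolic boundary value and obstacle problems with Dirichlet boundary conditions*, Trans. Amer. Math. Soc. 367 (2015), 981–1031.

[Fu] M. Fukasawa, *Asymptotic analysis for stochastic volatility: martingale expansion*, Finance Stoch. 15 (2011), 635–654.

[JKO] J. Jeon, T. Kim and J. Oh, *Interior smoothness and zero-variance geometry for finite-maturity Heston American puts*, arXiv:2610.20000.

[KJO] T. Kim, J. Jeon and J. Oh, *Sharp asymptotics for a free boundary touching a degenerate boundary: the perpetual Heston put*, arXiv:2610.29253.

[LM] D. Lamberton and M. Mikou, *Exercise boundary of the American put near maturity in an exponential Lévy model*, arXiv:1105.0284.

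[LT] D. Lamberton and G. Terenzi, *Properties of the American price function in the Heston-type models*, arXiv:1904.01653.

[LV] D. Lamberton and S. Villeneuve, *Critical price near maturity for an American option on a dividend-paying stock*, Ann. Appl. Probab. 13 (2003), 800–815.

[Mi] T. P. Miroshnichenko, *Optimal stopping of the integral of a Wiener process*, Theory Probab. Appl. 20 (1975).

[MS] A. Medvedev and O. Scaillet, *Pricing American options under stochastic volatility and stochastic interest rates*, J. Financial Econ. 98 (2010), 145–159.

[PS] G. Peskir and A. Shiryaev, *Optimal Stopping and Free-Boundary Problems*, Birkhäuser, 2006.

[SW] T. Shiga and S. Watanabe, *Bessel diffusions as a one-parameter family of diffusion processes*, Z. Wahrsch. Verw. Gebiete 27 (1973), 37–46.
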